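\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bC}{\mathbf C}
\newcommand{\pa}{\mathsf p}
\newcommand{\ind}{\mathbf 1}

\title{\Large\textbf{The percolation threshold of random causal triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that site percolation on the uniform infinite causal triangulation has critical probability $\frac12$, with no infinite cluster at $\frac12$. The same holds for the causal triangulation of any critical Galton--Watson tree conditioned to survive whose offspring law has an exponential moment. The main step is a resistance bound which holds around all vertices simultaneously. We derive it from the meeting probability of two randomly perturbed flow lines of the branching process. For supercritical trees, we show that there are infinitely many infinite clusters on an interval of parameters around $\frac12$.
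\end{abstract}

{\bf Classification}. 60K35, 60J80, 82B43.

{\bf Keywords}. Causal triangulation, site percolation, effective resistance, flow of branching processes.

\section{Introduction}

Take an infinite, locally finite plane tree, and connect the vertices of each level $y\ge1$ into a cycle following their order in the plane. Every face of the resulting map lies just below one horizontal edge. We triangulate this face by drawing all diagonals from the right endpoint of that edge, and obtain the \emph{causal triangulation} of the tree, see Curien, Hutchcroft and Nachmias \cite{CHN}. Let $\mu$ be an offspring distribution such that
\begin{equation}\label{eq:mu}
\sum_k k\mu(k)=1,\qquad \mu(1)<1,\qquad \sum_k e^{sk}\mu(k)<\infty\ \text{ for some } s>0 .
\end{equation}
We write $\bC$ for the causal triangulation of Kesten's tree, that is, of the $\mu$-Galton--Watson tree conditioned to survive. When $\mu(k)=2^{-k-1}$, this is the uniform infinite causal triangulation \cite{DJW}, the infinite-volume form of the model of two-dimensional Lorentzian quantum gravity of Ambj{\o}rn and Loll \cite{AL}.

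Given the graph, we colour its vertices independently, black with probability $p$ and white otherwise, and call $P_p$ the law of the colouring. The critical probability $p_c$ is the infimum of the $p$ for which an infinite black cluster exists. On the uniform infinite planar triangulation, Angel \cite{Angel} obtained $p_c=\frac12$ by a peeling exploration. On the uniform infinite causal triangulation, Cerda-Hern\'andez, Yambartsev and Zohren \cite{CYZ} proved that bond percolation has a nontrivial deterministic threshold and bounded it from above. To our knowledge, the value of the site threshold has remained open. Our main result determines it.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:mu}. Almost surely, $\bC$ has the following properties.
\begin{enumerate}[(i)]
\item For every $p\le\frac12$, $P_p$-a.s.\ all black clusters are finite.
\item For every $p>\frac12$, $P_p$-a.s.\ there is exactly one infinite black cluster.
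\end{enumerate}
In particular $p_c(\bC)=\frac12$.
\end{theorem}

Most of the work goes into (ii). We deduce it by duality from the next statement, where diameters refer to the graph distance of $\bC$.

\begin{theorem}\label{thm:small}
Assume \eqref{eq:mu}. Almost surely, the following holds for all $p<\frac12$ and $\varepsilon>0$: $P_p$-a.s., for all large $N$, every black cluster which meets level $N$ has diameter at most $N^\varepsilon$.
\end{theorem}

The threshold moves strictly below $\frac12$ as soon as the tree is supercritical. Budzinski \cite{Budzinski} predicted a non-uniqueness phase for supercritical causal maps. We confirm this for site percolation on their triangulated version.

\begin{theorem}\label{thm:super}
Suppose that $\mu$ has mean greater than $1$ and an exponential moment. There is $\varepsilon>0$ such that, whenever $|p-\frac12|\le\varepsilon$, the causal triangulation of the $\mu$-Galton--Watson tree conditioned to survive contains a.s.\ infinitely many infinite black clusters.
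\end{theorem}

Let us describe the proof of Theorem \ref{thm:small}. A sharp threshold argument reduces it to showing that, at $p=\frac12$, every vertex at height about $N$ has a small probability of being connected to distance $N^b$, where $b>0$ is small. The word ``every'' matters: a bound for typical vertices would not suffice. We control this probability through effective resistances, and surround each vertex by annuli at scales $h=8^j$ whose resistance is at least $c/\log h$. The series $\sum_j 1/j$ only just diverges, so little can be lost in this estimate. The annuli are built from a horizontal coordinate of small energy. This coordinate is the distribution function of a particle which follows the flow lines of the branching process and also makes truncated Cauchy-type jumps. Its energy is governed by the probability that two such particles meet.

\paragraph{Related works}
Benjamini and Schramm \cite{BS} conjectured that $p_c\le\frac12$ for triangulations of the disc under isoperimetric assumptions. The recent preprint \cite{Iso} proves a conjecture of Benjamini relating transience to percolation at $\frac12$, and shows that recurrent triangulations of bounded degree and isoperimetric dimension two have $p_c=\frac12$. The uniform infinite causal triangulation has neither bounded degrees nor isoperimetric dimension two. Theorem \ref{thm:main} (i) is close to the results of \cite{Iso} and of Glazman, Harel and Zelesko \cite{GHZ}. Dirichlet energies are also a main tool of \cite{Iso}, and we claim no priority for the estimates of Section \ref{s:crossing}. We prove them in full because we need constants which do not depend on the degrees. The proof uses Smirnov's colour switching \cite{Smirnov}, in the loop form of Khristoforov and Smirnov \cite{KS}, and the splitting of a boundary into arcs from \cite{GHZ}.

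The metric and spectral properties of causal maps are studied in \cite{CHN,DJW}. We borrow from \cite{CHN} the decomposition of a layer into independent blocks. The distance estimates of that paper lose a factor $e^{C\sqrt{\log h}}$, which is too much here. The Ising model on the critical triangulation is treated in \cite{KY}, and oriented percolation on supercritical ones in \cite{CM}. For flows of branching processes, see Bertoin and Le Gall \cite{BLG}. In Section \ref{s:spine} we use that the noise beyond a flow line is a fresh copy of the original noise; for squared Bessel flows this is proved by A\"id\'ekon, Wang and Yu \cite[Section 3]{AWY}.

\paragraph{Structure of the paper}
In Section \ref{s:crossing} we bound crossing probabilities on an arbitrary triangulation. Section \ref{s:flow} constructs the horizontal coordinate, and Section \ref{s:spine} the annuli around each vertex. Theorems \ref{thm:main} and \ref{thm:small} are proved in Section \ref{s:perco}, and Theorem \ref{thm:super} in Section \ref{s:super}. The sharp threshold lemma is in Appendix \ref{s:threshold}.

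\section{Crossing probabilities and effective resistance}\label{s:crossing}

In this section $P=P_{1/2}$, with expectation $E$, and all triangulations are finite and simple. The energy of a function $g$ on the vertices of a graph is $\cE(g):=\sum (g(v)-g(v'))^2$, where the sum runs over the edges $vv'$. The conductance between two disjoint sets of vertices is the least energy of a function equal to $0$ on the first and to $1$ on the second. The resistance is its inverse. We write $x\leftrightarrow x'$ if $x$ and $x'$ are joined by a path whose inner vertices are black.

\subsection{Loops and their pieces}

Let $G$ be a triangulation of the sphere and $G^*$ its dual graph, which is cubic. The edges of $G^*$ dual to bichromatic edges form a uniformly distributed even subgraph of $G^*$. It is a disjoint union of cycles, which we call \emph{loops}.

We view $G^*$ as a subset of the sphere. The \emph{pieces} of a cycle $\gamma$ of $G^*$ are the connected components of the set $G^*\setminus\gamma$. Each half-edge of $G^*$ belongs either to $\gamma$ or to exactly one piece. A real function $a$ on half-edges is \emph{balanced} if its three values at each vertex of $G^*$ add up to $0$. We write $a(D)$ for the sum of $a$ over the half-edges of a piece $D$, and $\|a\|$ for its $\ell^2$ norm. The three half-edges at a vertex outside $\gamma$ lie in the same piece. Hence, for balanced $a$, only the half-edges of $D$ based at vertices of $\gamma$ contribute to $a(D)$.

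\begin{lemma}\label{l:loops}
For every balanced function $a$,
\[
E\Big[\sum_{\text{loops }\gamma}\ \sum_{\text{pieces $D$ of }\gamma} a(D)^2\Big]\le \frac12\|a\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B(a,b):=E[\sum_\gamma\sum_D a(D)b(D)]$. It is a nonnegative symmetric bilinear form on balanced functions. Let $t$ be a vertex of $G^*$ with half-edges $e_0,e_1,e_2$ in counterclockwise order, indices being taken modulo $3$. A loop visits $t$ without using $e_i$ with probability $\frac14$. Therefore
\begin{equation}\label{eq:diag}
\mathcal B(a,a)=\tfrac14\|a\|^2\quad\text{if $a$ is supported at $t$.}
\end{equation}

Let $t'\ne t$ be another vertex, with half-edges $f_0,f_1,f_2$ in counterclockwise order. If $a$ is supported at $t$ and $b$ at $t'$, then $\mathcal B(a,b)=\sum_{i,j}a(e_i)b(f_j)P(F_{ij})$. Here $F_{ij}$ is the event that some loop visits $t$ and $t'$ and has a piece containing both $e_i$ and $f_j$.

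We count the even subgraphs in $F_{ij}$. Fix a cycle $\gamma$ through $t$ and $t'$ which uses neither $e_i$ nor $f_j$. If $e_i$ and $f_j$ are in the same piece, choose a path from $t$ to $t'$ through this piece which starts with $e_i$ and ends with $f_j$. Taking the symmetric difference with this path is a bijection from the even subgraphs containing $\gamma$ to the subgraphs containing $\gamma$ whose odd vertices are exactly $t$ and $t'$. If $e_i$ and $f_j$ are in different pieces, there is no subgraph of the second kind. Summing over $\gamma$, we see that $F_{ij}$ is equinumerous with the set of subgraphs made of three internally disjoint paths from $t$ to $t'$, one of which joins $e_i$ to $f_j$, together with any number of further disjoint cycles. By planarity, the other two paths join $e_{i\pm1}$ to $f_{j\mp1}$. So $P(F_{ij})$ depends only on $i+j$.

Define an operator $J$ on balanced functions by $(Ja)(e_i):=(a(e_{i+1})-a(e_{i-1}))/\sqrt3$ at every vertex. It is an isometry and $J^2=-\mathrm{Id}$. For $a,b$ supported at two different vertices, the previous paragraph gives $\mathcal B(Ja,b)=\mathcal B(a,Jb)$, hence $\mathcal B(Ja,Jb)=-\mathcal B(a,b)$. Now split a general $a$ according to vertices. The off-diagonal terms cancel in $\mathcal B(a,a)+\mathcal B(Ja,Ja)$, so this sum equals $\frac12\|a\|^2$ by \eqref{eq:diag}. Since $\mathcal B(Ja,Ja)\ge0$, the lemma follows.
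\end{proof}

\subsection{Crossing of a disc}

\begin{proposition}\label{p:disc}
Let $x,x'$ be non-adjacent boundary vertices of a triangulated disc, and let $R$ be the resistance between them. Then $P(x\leftrightarrow x')\le 20/R$.
\end{proposition}

\begin{proof}
The vertices $x,x'$ split the boundary into two arcs. Add two vertices $s_1,s_2$, each joined to all vertices of one closed arc, and add the edge $xx'$. We obtain a triangulation of the sphere, and we colour $s_1,s_2$ at random as well. Let $F$ be the event that $x\leftrightarrow x'$ in the disc, $x,x'$ are black and $s_1,s_2$ are white. Then $P(F)=P(x\leftrightarrow x')/16$.

Let $g$ be a function on the disc with $g(x)=0$, $g(x')=1$ and energy $1/R$. Put $g(s_1)=g(s_2)=0$. A half-edge of the dual corresponds to an oriented edge $(v,v')$, the one which has the base triangle on its left. Give it the value $\widetilde a:=g(v')-g(v)$. The function $\widetilde a$ is balanced. Moreover $\widetilde a(D)=0$ for every piece $D$, because the two halves of an edge carry opposite values.

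We define another balanced function $a$. On the triangles of the disc, $a:=\widetilde a$. On the two triangles $xx's_k$, $a:=0$. Any other triangle has a boundary edge of the disc as one side. We keep the value of $\widetilde a$ on that side, and put $-\frac12$ times this value on each of the other two. Then $\|a\|^2\le\frac{5}{2R}$.

Suppose that $F$ occurs. Let $\gamma$ be the loop through the triangle $xx's_1$, let $e$ be the half-edge at this triangle dual to $xx'$, and let $D$ be the piece containing $e$. The vertices of the triangles visited by $\gamma$ are black on one side of $\gamma$ and white on the other. At each of these triangles, the half-edge not on $\gamma$ points to the side of the two vertices of equal colour. As $D$ is connected and contains $e$, it lies on the black side. So every half-edge of $D$ based on $\gamma$ is dual to an edge with two black endpoints, which is not incident to $s_1$ or $s_2$. Also $\gamma$ does not visit $xx's_2$, since a black cycle through the edge $xx'$ separates this triangle from $xx's_1$. Thus $a=\widetilde a$ on all half-edges of $D$ based on $\gamma$, except $e$. It follows that $a(D)=\widetilde a(D)-\widetilde a(e)=\pm1$. Lemma \ref{l:loops} yields $P(F)\le \frac5{4R}$.
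\end{proof}

\subsection{Crossing of an annulus}

\begin{proposition}\label{p:annulus}
Consider a triangulated annulus bounded by two disjoint cycles. If the resistance between the cycles exceeds $80$, the probability that a black path joins them is at most $1-2^{-16}$.
\end{proposition}

\begin{proof}
Join a new vertex $x$ to all vertices of one cycle and a new vertex $x'$ to all vertices of the other. This gives a triangulation of the sphere in which the resistance $R$ between $x$ and $x'$ exceeds $80$. Clusters are taken in the annulus. We call a cluster \emph{crossing} if it is adjacent to both $x$ and $x'$.

Let $\pi$ be a simple path from $x$ to $x'$. Cutting the sphere along $\pi$ produces a disc, and at most doubles the energy of any function. By Proposition \ref{p:disc}, the probability that $x\leftrightarrow x'$ by a path avoiding the inner vertices of $\pi$ is at most $40/R$. Now reveal the black clusters of the neighbours of $x$ one after the other, and stop once a crossing cluster has been completely revealed. Choose $\pi$ through this cluster. Any other black crossing cluster consists of unrevealed vertices, whose colours are still independent and fair. Hence
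\begin{equation}\label{eq:two}
P(\text{there are two black crossing clusters})\le 40/R<\tfrac12 .
\end{equation}

For a set $I$ of neighbours of $x'$, let $\alpha(I)$ be the probability that no black cluster adjacent to $x$ meets $I$. We have $\alpha\ge\frac12$ on singletons, and $\alpha(I\cup I')\ge\alpha(I)\alpha(I')$ by the Harris inequality. Suppose that the proposition fails, so that $\alpha<2^{-16}$ on the whole cycle of neighbours. Going around this cycle, cut off successive minimal arcs with $\alpha\le\frac18$. By minimality, each has $\alpha>\frac1{16}$. The supermultiplicativity of $\alpha$ then shows that at least four such arcs $I_1,\dots,I_4$ can be cut off.

By colour symmetry and a union bound, with probability at least $\frac12$ there are black paths from neighbours of $x$ to $I_1$ and $I_3$, and white paths from neighbours of $x$ to $I_2$ and $I_4$. Together with $x$ and $x'$, the white paths contain a cycle which separates the endpoints of the two black paths. So there are two black crossing clusters, which contradicts \eqref{eq:two}.
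\end{proof}

\section{Flow lines of a Galton--Watson forest}\label{s:flow}

We assume \eqref{eq:mu} until the end of Section \ref{s:perco}. Let $\sigma^2$ be the variance of $\mu$ and $d$ the greatest common divisor of its support. The constants $c,C>0$ depend on $\mu$ and may change from line to line.

\subsection{Basic facts about forests}

A \emph{forest} is a finite or doubly infinite sequence of plane trees whose roots are at the same level. We triangulate it as in the introduction, without closing the levels into cycles. Thus, in addition to the tree edges, if $u'$ follows $u$ on a level then $u'$ is joined to $u$ and to all vertices from the parent of $u$ to the parent of $u'$.

A \emph{line} of height $n$ is a path of tree edges from a vertex to one of its descendants $n$ levels higher. No edge crosses a line. Two disjoint lines between the same two levels, and the horizontal segments joining their ends, bound a simple triangulated disc which we call a \emph{box}. The conductance between two such lines is always computed in this box. A box with $V$ vertices has at most $2V$ non-horizontal edges.

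We use two standard estimates. By Kolmogorov's theorem \cite{AN}, a $\mu$-Galton--Watson tree reaches height $n$ with probability asymptotic to $2/(\sigma^2n)$. Next, let $M$ be a martingale started at $0$ whose increments are, conditionally on the past, sums of independent variables $\xi-1$ with $\xi\sim\mu$. If at most $K$ variables are used in total, then
\begin{equation}\label{eq:bern}
\PP(\max|M|\ge x)\le 2\exp\big(-c\min(x,x^2/K)\big).
\end{equation}
This is the maximal inequality for the exponential supermartingale, since $\EE[e^{s(\xi-1)}]\le e^{Cs^2}$ for small $|s|$.

Consider independent $\mu$-Galton--Watson trees with roots indexed by $\Z$ at level $0$. Label each level by $\Z$ from left to right, so that positive labels go to the descendants of the positive roots. The numbers $\xi_{i,y}$ of children of vertex $i$ of level $y$ are i.i.d. Let $\pa_y(j)$ be the label of the parent of vertex $j$ of level $y+1$, and let
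\[
\Phi_y(i):=\max\{j:\pa_y(j)\le i\},\qquad\text{so that}\quad \Phi_y(0)=0,\quad \Phi_y(i)-\Phi_y(i-1)=\xi_{i,y}.
\]
A \emph{flow line} is a sequence with $X_{y+1}=\Phi_y(X_y)$.

\subsection{Meeting of two perturbed flow lines}

Let $n$ be large, and let $A\ge1$ be a constant which will be fixed in Lemma \ref{l:meet}. Put
\[
\lambda:=d\lceil A\log n\rceil,\qquad w:=\lceil n(\log n)^{3/4}\rceil,\qquad j_n:=\min\{j\ge0:2^j\lambda\ge An\}.
\]
Let $U_L$ be the law of the difference of two independent uniform variables on $\{1,\dots,L\}$. Let $\mathbf j\in\{0,\dots,j_n\}$ satisfy $\PP(\mathbf j\ge j)=2^{-j}$ for $j\le j_n$, and define the jump distribution
\[
Q:=\sum_{j=0}^{j_n}\PP(\mathbf j=j)\,U_{2^j\lambda}.
\]
It is symmetric, finitely supported and uniform modulo $d$. Summing geometric series, we find that its variance and its Fourier transform satisfy
\begin{equation}\label{eq:Q}
\mathrm{Var}(Q)\le Cn\lambda,\qquad 0\le 1-\widehat Q(\theta)\le\sum_{j\ge0}2^{-j}\min(1,4^j\lambda^2\theta^2)\le C\lambda|\theta| .
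\end{equation}

Let $W_0$ be uniform on $\{w,\dots,2w-1\}$ and let $(\zeta_y)$ be i.i.d.\ with law $Q$, all independent of each other and of the forest. The \emph{perturbed flow line} is defined by
\[
\widetilde W_{y+1}:=\Phi_y(W_y),\qquad W_{y+1}:=\widetilde W_{y+1}+\zeta_{y+1}.
\]
We call $\rho_y$ and $\widetilde\rho_y$ the conditional laws of $W_y$ and $\widetilde W_y$ given the forest.

\begin{lemma}\label{l:meet}
For a suitable $A$ and all large $n$, we have $\EE\|\rho_y\|_2^2\le C/w$ for $0\le y\le n$ and $\EE\|\widetilde\rho_y\|_2^2\le C/w$ for $1\le y\le n$.
\end{lemma}

\begin{proof}
Run two perturbed flow lines independently in the same forest. Their difference is a Markov chain with transition matrix $SQ^2$. Here $Q$ is viewed as a convolution matrix, and $S(k,\cdot)$ is the law of $\mathrm{sgn}(k)$ times a sum of $|k|$ independent variables of law $\mu$. If $\nu_y$ is the law of the difference at level $y$, then
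\[
\EE\|\rho_y\|_2^2=\nu_y(0),\qquad \EE\|\widetilde\rho_{y+1}\|_2^2=\nu_yS(0),\qquad \|\nu_0\|_\infty=1/w .
\]

Let $\mathsf u(l):=\sum_k S(k,l)$. We have $\mathsf u(0)<\infty$, so it is enough to show that $\|\nu_y\|_\infty\le2/w$ for $y\le n$. For $l\ge1$, $\mathsf u(\pm l)$ is the coefficient of $z^l$ in $1/(1-\varphi(z))$, where $\varphi$ is the generating function of $\mu$. It vanishes unless $d$ divides $l$. By \eqref{eq:mu}, the function $1/(1-\varphi(z))-d/(1-z^d)$ is analytic in a disc of radius larger than $1$. Hence $\kappa:=\sum_l(\mathsf u(l)-d)^+$ is finite. Scaling down the columns of $S$ whose sum exceeds $d$, we write $S=S^\circ+S'$ with nonnegative matrices such that
\[
\sum_kS^\circ(k,l)\le d\,\ind_{\{l\in d\Z\}},\qquad \sum_{k,l}S'(k,l)=\kappa .
\]
Since $Q$ is uniform modulo $d$, the matrix $S^\circ Q$ is doubly substochastic: all its row and column sums are at most $1$.

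Let $\epsilon_s$ be the supremum of the entries of $Q^2(S^\circ Q^2)^{s-1}$. The identity
\[
\nu_y=\nu_0(S^\circ Q^2)^y+\sum_{s=1}^y\nu_{y-s}S'Q^2(S^\circ Q^2)^{s-1}
\]
gives
\begin{equation}\label{eq:duhamel}
\|\nu_y\|_\infty\le\frac1w+\kappa\sum_{s=1}^y\epsilon_s\|\nu_{y-s}\|_\infty .
\end{equation}
The matrix $Q^2(S^\circ Q^2)^{s-1}$ is a product of $s$ factors $Q$ and of other doubly substochastic factors, namely one $Q$ and $s-1$ copies of $S^\circ Q$. Expand each of the $s$ factors as a mixture of the $U_L$. A product of doubly substochastic matrices one of which is $U_L$ has entries at most $1/L$. Therefore $\epsilon_s\le\lambda^{-1}\EE[2^{-\max(\mathbf j_1,\dots,\mathbf j_s)}]$, for independent copies $\mathbf j_r$ of $\mathbf j$. As $j_n\le\log_2n$,
\[
\sum_{s=1}^n\epsilon_s\le\frac{n}{2^{j_n}\lambda}+\sum_{j<j_n}\frac1{2^j\lambda}\sum_{s\ge1}(1-2^{-j-1})^s\le\frac1A+\frac{2j_n}{\lambda}\le\frac4A .
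\]
Take $A:=8\kappa+1$. Then \eqref{eq:duhamel} gives $\|\nu_y\|_\infty\le 2/w$ by induction.
\end{proof}

\subsection{Conductance between two lines}

\begin{proposition}\label{p:block}
For large $n$, with probability at least $\frac12$, a forest of $5w$ independent $\mu$-Galton--Watson trees contains two disjoint lines from level $0$ to level $n$ whose conductance is at most $Cn(\log n)^2/w$.
\end{proposition}

\begin{proof}
We use the trees with roots in $(-w,4w]$, cut at level $n$, and call them the block. Our test function takes the value
\[
g_y(i):=\sum_{j<i}\rho_y(j)
\]
at vertex $i$ of level $y$. Define $\widetilde g_y$ from $\widetilde\rho_y$ in the same way. These functions are non-decreasing, and
\begin{equation}\label{eq:rec}
\widetilde g_{y+1}=g_y\circ\pa_y,\qquad g_{y+1}=Q*\widetilde g_{y+1}.
\end{equation}

\emph{Boundary values.} The process $W$ is a martingale whose increments have conditional variance $\sigma^2|W_y|+\mathrm{Var}(Q)$. So $V:=\EE(W_n-W_0)^2$ satisfies $V\le\sigma^2n(2w+\sqrt V)+Cn^2\lambda$, which implies $V=o(w^2)$. Thus $\EE g_n(1)=\PP(W_n\le0)\to0$.

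Let $\Pi(i,j):=\PP(\pa_0(i+\zeta_1)=j)$. By \eqref{eq:rec}, $(\Pi^{n-y}g_y(1))_{0\le y\le n}$ is a nonnegative martingale with mean $\EE g_n(1)$. The kernel $\Pi$ is stochastically monotone and invariant under $i\mapsto1-i$. Hence, for every $r$,
\[
\Pi^r(1,[1,\infty))\ge\Pi^r(0,[1,\infty))=\Pi^r(1,(-\infty,0]),
\]
so the left-hand side is at least $\frac12$. It follows that the martingale is at least $\frac12g_y(0)$, and
\[
\PP\big(\max_{y\le n}g_y(0)>\tfrac14\big)\le8\,\EE g_n(1)\to0 .
\]
With probability tending to $1$, we therefore have $g\le\frac14$ on all descendants of the roots $i\le0$ up to level $n$. The recursion \eqref{eq:rec} does not depend on where the labels are centred, and $1-g_0(3w-i)=g_0(i)$. By reflection, with probability tending to $1$, $g\ge\frac34$ on all descendants of the roots $i\ge3w$ up to level $n$. Since $w/n\to\infty$, with probability tending to $1$ there are lines of height $n$ starting in $(-w,0]$ and in $[3w,4w]$. On these events, truncating $2g-\frac12$ to $[0,1]$ shows that their conductance is at most four times the energy of $g$ in the block.

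\emph{Energy.} By Lemma \ref{l:meet}, the horizontal edges contribute at most $Cn/w$ in expectation. For the other edges, let $f_y:=g_y-\widetilde g_y$. This function has finite support, and its discrete gradient is $\nabla f_y=Q*\widetilde\rho_y-\widetilde\rho_y$. By Parseval's identity and \eqref{eq:Q},
\begin{equation}\label{eq:f}
\|f_y\|_2\le C\lambda\|\widetilde\rho_y\|_2,\qquad\|\nabla f_y\|_2\le\|\widetilde\rho_y\|_2 .
\end{equation}
Along an edge from vertex $j$ of level $y$ down to level $y-1$, the function $g$ varies by at most $|f_y(j)|+\widetilde\rho_y(j-1)$.

Let $\mathcal R$ be the event that all labels of the block are in $[-n^2,n^2]$, and that any $K\lambda$ consecutive vertices with labels in this range, on a level below $n$, have at least $\lambda$ children in total. The first condition fails with probability at most $5w/n^2$, by the maximal inequality. The second fails with probability at most $Cn^3e^\lambda\EE[e^{-\xi}]^{K\lambda}$. We fix the integer $K$ so that $\PP(\mathcal R)\to1$.

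Partition $\Z$ into intervals $I$ of $\lambda$ integers. On $\mathcal R$, at most $C\lambda$ edges of the block go down from the vertices of level $y$ with labels in a given $I$. Moreover
\[
\lambda\max_If_y^2\le2\sum_If_y^2+2\lambda^2\sum_I(\nabla f_y)^2 .
\]
Sum over $I$ and use \eqref{eq:f}. On $\mathcal R$, the edges between levels $y-1$ and $y$ contribute at most $C\lambda^2\|\widetilde\rho_y\|_2^2$ to the energy. By Lemma \ref{l:meet}, the energy of $g$ in the block has expectation at most $Cn\lambda^2/w$ on $\mathcal R$. Markov's inequality completes the proof.
\end{proof}

\begin{corollary}\label{c:barrier}
There is $C_1$ such that, for large $n$, with probability at least $1-\exp(-c(\log n)^{1/4})$, a forest of $\lceil n\log n\rceil$ independent $\mu$-Galton--Watson trees contains two disjoint lines from level $0$ to level $n$ with conductance at most $C_1\log n$.
\end{corollary}

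We call a forest containing two such lines a \emph{barrier} of height $n$.

\begin{proof}
The forest contains $r:=\lfloor n\log n/(5w)\rfloor$ independent blocks, and $r$ is of order $(\log n)^{1/4}$. With probability at least $1-e^{-r/8}$, at least $r/4$ of them satisfy the conclusion of Proposition \ref{p:block}. Extend the optimal function of each such block by $0$ on its left and by $1$ on its right, and take the average of these functions. Their gradients have disjoint supports. So the average has energy at most $Cn(\log n)^2/(rw)\le C_1\log n$. It equals $0$ on the leftmost of the chosen lines and $1$ on the rightmost.
\end{proof}

\section{Decomposition along an ancestral line}\label{s:spine}

\begin{definition}
A vertex $v$ is \emph{$(k,H)$-shielded} if there are boxes $B_1,\dots,B_{2k}$ such that:
\begin{enumerate}[(i)]
\item $v$ is in the interior of $B_1$, and each box is in the interior of the next one;
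\item the graph $B_{2k}$ has diameter less than $H$;
\item for $1\le i\le k$, the resistance between $\partial B_{2i-1}$ and $\partial B_{2i}$ exceeds $80$.
\end{enumerate}
\end{definition}

We say that a probability is \emph{negligible} if it is $O(H^{-K})$ for every $K$, as $H\to\infty$. The goal of this section is the following result on the doubly infinite forest.

\begin{proposition}\label{p:shield}
Fix $k\ge1$. Outside an event of negligible probability, every vertex at level $H$ of the tree with root $0$ is $(k,H)$-shielded, by boxes contained in the trees with roots in $[-H^3,H^3]$.
\end{proposition}

We first dispose of the last requirement. Outside an event of negligible probability, more than $H$ trees with roots in $[1,H^3]$ reach level $2H$, and the same holds for $[-H^3,-1]$. A box of diameter less than $H$ containing the given vertex stays between levels $0$ and $2H$, and cannot cross $H$ disjoint lines joining these levels. So the requirement holds automatically.

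By the many-to-one formula \cite{LPP}, the expected number of unshielded vertices at level $H$ of the tree with root $0$ is the probability that $v$ is unshielded in the following forest. A distinguished line, the spine, goes from the root $0$ to a vertex $v$ at level $H$. Each spine vertex below $v$ has a size-biased number of children, and the spine continues through a uniformly chosen one. All other vertices, including $v$, reproduce independently with law $\mu$. We work in this forest from now on, and shift the levels so that $v$ is at level $0$.

\subsection{Good scales}

We relabel the right side of the forest. On a level $y\le0$, the spine vertex receives the label $1$, and the vertices on its right the labels $2,3,\dots$ On a level $y>0$, the descendants of the labelled vertices of level $0$ receive the labels $1,2,\dots$ from left to right. Let $\xi_{i,y}$ now be the number of labelled children of vertex $i$ of level $y$. These variables are independent. They have law $\mu$, except for the $\xi_{1,y}$ with $y<0$, which have another common law with an exponential moment. Flow lines satisfy $X_{y+1}=\sum_{i\le X_y}\xi_{i,y}$.

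Fix $a\in(0,\frac12)$. The constants in the next lemma may depend on $a$. A \emph{scale} is a power $h$ of $8$ in $[H^a,H^{1/2}]$. For a scale $h$, put $m=m_h:=\lceil4h\log(4h)\rceil$, and let $X$, $X'$ be the flow lines with $X_{-2h}=m$ and $X'_{-2h}=2m$. We say that $h$ is \emph{good on the right} if
\begin{enumerate}[(a)]
\item $m/2\le X_y\le X'_y\le3m$ for all $|y|\le2h$;
\item the trees above the vertices $m+1,\dots,2m$ of level $-2h$ form a barrier of height $4h$.
\end{enumerate}
We label the left side symmetrically and define goodness on the left in the same way. A scale is \emph{good} if it is good on both sides.

\begin{lemma}\label{l:good}
Outside an event of negligible probability, at most $(\log H)^{9/10}$ scales are not good.
\end{lemma}

\begin{proof}
We treat the right side. Let $\Lambda_0$ be the set of indices $(i,y)$ with $i=1$, and let
\[
\Lambda_h:=\Lambda_0\cup\{(i,y):i\le3m_h,\ -2h\le y<2h\}.
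\]
Let $\cG_h$ be generated by the $\xi_{i,y}$ with $(i,y)\in\Lambda_h$. The event that $h$ is good on the right belongs to $\cG_h$.

Let $s$ be the least integer with $8^s\ge(\log H)^2$. Divide the scales $8^j$ into $s$ classes according to $j$ modulo $s$. Fix a scale $h$, and let $h'$ be the preceding scale in its class, or $h'=0$ if there is none. Define the $\cG_{h'}$-measurable variable
\[
\Delta_h:=\max_{|y|\le2h}\Big|\sum_{(i,y')\in\Lambda_{h'},\ -2h\le y'<y}(\xi_{i,y'}-1)\Big| .
\]
The $4h$ terms with $i=1$ contribute more than $m/8$ with probability at most $e^{-h}$, because $m/h\to\infty$. There are at most $Ch'^2\log H$ other terms, and $m\ge h'(\log H)^2$. By \eqref{eq:bern}, the probability that $\Delta_h>m/4$ is negligible, uniformly in $h$.

Condition on $\cG_{h'}$ and suppose that $\Delta_h\le m/4$. As long as (a) holds, the sums which define $X_{y+1}$ and $X'_{y+1}$ include all the variables of level $y$ indexed by $\Lambda_{h'}$. Hence, up to and including the first level at which (a) fails, each of $X-m$ and $X'-2m$ is within $m/4$ of a martingale built from at most $12mh$ unconditioned variables. By \eqref{eq:bern}, (a) fails with conditional probability at most $4e^{-cm/h}\le4h^{-c}$.

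For (b), let $\widehat\xi_{i,y}:=\xi_{X_y+i,y}$ when $X_y\ge m/2$, and let $\widehat\xi_{i,y}$ be an auxiliary independent variable of law $\mu$ otherwise. The position $X_y$ depends only on the levels below $y$, and no index $(i,y)$ with $i>m/2$ is in $\Lambda_{h'}$. So, given $\cG_{h'}$, the $\widehat\xi_{i,y}$ are i.i.d.\ with law $\mu$. When (a) holds, they are the offspring numbers of the forest in (b). Corollary \ref{c:barrier} thus bounds the conditional probability that (a) holds and (b) fails. Altogether, the event $F_h\in\cG_h$ that $\Delta_h\le m/4$ and $h$ is not good on the right satisfies
\[
\PP(F_h\mid\cG_{h'})\le q:=\exp(-c(\log H)^{1/4}).
\]

A class has at most $H$ subsets. By successive conditioning, the probability that $F_h$ occurs for at least $(\log H)^{4/5}$ scales of a given class is at most $Hq^{(\log H)^{4/5}}$. This is negligible because $\frac14+\frac45>1$. There are $s=O(\log\log H)$ classes and two sides, and the lemma follows.
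\end{proof}

\subsection{Construction of the annuli}

\begin{proof}[Proof of Proposition \ref{p:shield}]
Let $h$ be a good scale. The two barriers provide four disjoint lines from level $-2h$ to level $2h$, two on each side of $v$. Let $B^{\rm out}_h$ be the box between the outer lines and the levels $\pm2h$. Let $B^{\rm in}_h$ be the box between the inner lines and the levels $\pm h$. Every vertex has a right label or a left label, so by (a) each level of $B_h^{\rm out}$ has at most $6m_h$ vertices.

Let $g^+$ be the optimal function of the right barrier, equal to $0$ on its outer line and to $1$ on its inner line, extended by $1$ to the left. Define $g^-$ symmetrically. Let $\psi$ take the value $\min(1,2-|y|/h)$ on level $y$. The function $\min(g^-,g^+,\psi)$ equals $1$ on $B_h^{\rm in}$ and $0$ on $\partial B_h^{\rm out}$. Its energy in $B_h^{\rm out}$ is at most the sum of the three energies, hence at most
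\[
2C_1\log(4h)+\frac{12m_h(4h+1)}{h^2}\le C_2\log h ,
\]
where $C_2\ge1$ depends only on $\mu$.

If $h'<h$ are good scales, then $2h'<h$ and $3m_{h'}<m_h/2$. By (a), $B_{h'}^{\rm out}$ is in the interior of $B_h^{\rm in}$. All these boxes contain $v$ in their interior and have diameter at most $4h+12m_h<H$. By the series law, for good scales $h_1\le h_2$, the resistance between $\partial B^{\rm in}_{h_1}$ and $\partial B^{\rm out}_{h_2}$ is at least the sum of $1/(C_2\log h)$ over the good scales in $[h_1,h_2]$. On the event of Lemma \ref{l:good},
\[
\sum_{h\text{ good}}\frac1{C_2\log h}\ge\frac{\log(1/(2a))}{C_2\log8}-o(1).
\]
Choose $a$ so small that the first term on the right exceeds $81k+1$. Each summand is at most $1$. We can therefore form $k$ consecutive groups of good scales, each with sum in $(80,81]$. The innermost and outermost boxes of these groups show that $v$ is $(k,H)$-shielded.
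\end{proof}

\section{Application to percolation}\label{s:perco}

\subsection{From forests to Kesten's tree}

Let $Z_N$ be the number of vertices at level $N$. The first $N$ levels of Kesten's tree have density $Z_N$ with respect to those of the unconditioned tree \cite{LPP}.

\begin{lemma}\label{l:kesten}
Almost surely, $\bC$ satisfies the following statements.
\begin{enumerate}[(i)]
\item For large $N$, $N^{1/2}\le Z_N\le N^3$.
\item For large $N$, at least $N^{1/4}$ disjoint lines join the levels $N$ and $N+\lceil N^{1/8}\rceil$.
\item For every $k\ge1$ and every rational $b\in(0,\frac1{10})$, for large $N$, all vertices of level $N$ are $(k,\lfloor N^b\rfloor)$-shielded.
\item $\sum_N1/(Z_N+Z_{N+1})=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\EE Z_N=1+\sigma^2N$, which gives the upper bound by the Borel--Cantelli lemma. The process $1/Z_N$ is a supermartingale, and $\EE[1/Z_N]\le C/N$ by Kolmogorov's estimate. So $\PP(\min_{N\ge2^j}Z_N\le2^{(j+1)/2})\le C2^{-j/2}$, which gives the lower bound.

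(ii) and (iii). Given $Z_y=z$, the $z$ trees above level $y$, cut at height $n$, have density $Z_{y+n}/z$ with respect to independent Galton--Watson trees. For $n\le z$, this density has second moment at most $1+\sigma^2$. By the Cauchy--Schwarz inequality, (i) and the Borel--Cantelli lemma, it suffices to prove the following: for $z\in[y^{1/2},y^3]$ independent trees arranged in a cycle, the probability of failure decays faster than any power of $y$.

For (ii), take $y=N$. The number of trees reaching height $\lceil N^{1/8}\rceil$ is binomial with mean at least $cN^{3/8}$, and the Chernoff bound applies. For (iii), take $H=\lfloor N^b\rfloor$, $y=N-H$ and $n=2H$. Since $z>2H^3+1$, each tree and its $H^3$ neighbours on either side are distributed as in the doubly infinite forest. We apply Proposition \ref{p:shield} and a union bound over the $z$ trees.

(iv) Let $Y_j:=4^{-j}\sum_{2^j\le N<2^{j+1}}(Z_N+Z_{N+1})$. The $\EE Y_j$ are bounded, so $\liminf Y_j<\infty$ by Fatou's lemma. By the Cauchy--Schwarz inequality, the terms with $2^j\le N<2^{j+1}$ contribute at least $1/Y_j$ to the series.
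\end{proof}

In the rest of this section we fix a realization of $\bC$ which satisfies Lemma \ref{l:kesten}. By (ii), it has no self-loops or multiple edges above some level.

\subsection{Clusters below one half}

Let $\mathcal A(v,n)$ be the event that some path from $v$, all of whose vertices except the first are black, reaches distance $n$ from $v$.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Fix $0<p<\frac12$ and a rational $b<\min(\frac1{10},\frac\varepsilon2)$, $b>0$. Let $\eta=\eta(p)$ be given by Lemma \ref{l:threshold}, and choose $k$ with $(1-2^{-16})^k\le\eta$. If $v$ is $(k,H)$-shielded, the event $\mathcal A(v,H)$ requires black crossings of $k$ disjoint annuli of resistance greater than $80$. By Proposition \ref{p:annulus}, $P_{1/2}(\mathcal A(v,H))\le\eta$.

For large $N$, Lemma \ref{l:kesten} (iii) thus allows us to apply Lemma \ref{l:threshold} with $V$ the set of vertices at levels in $[N/2,2N]$ and $n_0=\lfloor(2N)^b\rfloor$. If $v$ is at level $N$, the ball of radius $\lceil N^{2b}\rceil$ around $v$ is contained in $V$. We get
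\[
P_p\big(\mathcal A(v,\lceil N^{2b}\rceil)\big)\le\exp(-cN^{b/8}).
\]
There are at most $N^3$ such vertices. By the Borel--Cantelli lemma, for large $N$ every black cluster meeting level $N$ has diameter at most $2N^{2b}\le N^\varepsilon$.
\end{proof}

\subsection{The critical probability}

We use the usual planar duality: in a coloured triangulated annulus, if no black path joins the two boundary cycles, then a white cycle winds around the annulus.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) There are $Z_N+Z_{N+1}$ edges between levels $N$ and $N+1$. By Lemma \ref{l:kesten} (iv) and the series law, there are infinitely many disjoint annuli, each bounded by two levels and of resistance greater than $80$. By Proposition \ref{p:annulus} and independence, $P_{1/2}$-a.s.\ infinitely many of them have no black crossing. So all black clusters are finite at $p=\frac12$, and also for $p<\frac12$ by monotonicity.

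(ii) Let $p>\frac12$. By colour symmetry and monotonicity, infinitely many of these annuli contain a black cycle winding around them. Hence there is at most one infinite black cluster.

Suppose that there is none. By duality, there are white cycles $\Gamma$ winding around the root and lying above arbitrarily high levels. Take $v\in\Gamma$, call $N$ its level, and put $r:=\lfloor N^{1/10}\rfloor$. We apply Theorem \ref{thm:small} to the white vertices. If $N$ is large, $\Gamma$ is contained in the ball of radius $r$ around $v$, which lies between the levels $N-r$ and $N+r$. By Lemma \ref{l:kesten} (ii), more than $2r+2$ disjoint lines join these two levels, and $\Gamma$ must meet all of them. But no edge crosses a line, so the ball can only meet the $r+1$ nearest lines on each side of $v$. This is a contradiction.
\end{proof}

\section{Supercritical trees}\label{s:super}

In this section $\mu$ has mean $\mathsf m>1$ and an exponential moment. Probabilities refer to the trees and the colours jointly. For a tree $T$, let $G(T)$ be the triangulated forest consisting of $T$ alone. If $T_v$ is the tree of descendants of $v$, then $G(T_v)$ is a subgraph both of $G(T)$ and of the causal triangulation of $T$.

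\begin{lemma}\label{l:half}
At $p=\frac12$, with positive probability, there is an infinite black path from the root in $G(T)$, where $T$ is a $\mu$-Galton--Watson tree.
\end{lemma}

\begin{proof}
Take a forest of $3w$ independent trees. Define the mass $M_u$ of a vertex $u$ as the limit, when $n\to\infty$, of $\mathsf m^{-n}$ times the number of its descendants at level $n$. The mass of a root has mean $1$ and finite variance \cite{AN}, and $M_u$ is the sum of the masses of the children of $u$. Let $g(u)$ be the total mass of the vertices strictly to the left of $u$ on its level.

Suppose that $u'$ follows $u$ on a level, and call $t,t'$ their parents. The vertices strictly between $t$ and $t'$ are childless, so they have no mass. Hence $g$ varies by $M_u$ along $uu'$, and by at most $M_t+M_{t'}$ along any edge going down from $u'$. It follows that
\[
\cE(g)\le C\sum_tM_t^2(1+\xi_t+r_t),
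\]
where $\xi_t$ is the number of children of $t$ and $r_t$ is the total length of the two runs of childless vertices next to $t$. Given the forest up to the level $y$ of $t$, the variable $r_t$ has bounded mean and is independent of the tree above $t$, while $M_t^2(1+\xi_t)$ has mean at most $C\mathsf m^{-2y}$. Level $y$ has $3w\mathsf m^y$ vertices on average. So $\EE\,\cE(g)\le Cw$.

With probability tending to $1$ as $w\to\infty$, the first $w$ trees and the last $w$ trees each contain an infinite line from a root, the $w$ middle roots have total mass at least $w/2$, and $\cE(g)\le w^2/160$. For every $n$, the conductance between the two lines cut at level $n$ is then at most $\frac1{40}$. Join a new vertex to all vertices of each cut line and apply Proposition \ref{p:disc}. A white path joins the two lines in their box with conditional probability at most $\frac12$. Otherwise, by duality, a black path joins the levels $0$ and $n$. Letting $n\to\infty$, we see that for large $w$ the forest has an infinite black path from level $0$ with positive probability.

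Finally, with positive probability, $T$ has at least $3w$ vertices at some fixed level and all its vertices below that level are black. The lemma follows by independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $K_n$ be the number of vertices at level $n$ which are joined to the root, in the first $n$ levels of $G(T)$, by a path whose vertices other than the root are black. If all their neighbours on level $n+1$ are white, then $K_{n'}=0$ for every $n'>n$. A vertex has at most one such neighbour besides its children. So, at $p=\frac12$ and given the first $n$ levels with their colours, this happens with probability at least $2^{-(\mathsf m+1)K_n}$. By L\'evy's zero-one law, $K_n\to\infty$ a.s.\ on the event that it never vanishes. By Lemma \ref{l:half} and Fatou's lemma, $\EE K_n>1$ for some $n$. By continuity and monotonicity in $p$, this remains true for $p\ge\frac12-\varepsilon$, for some $\varepsilon\in(0,\frac12)$.

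Repeating the construction in the trees above the $K_n$ vertices gives a supercritical Galton--Watson process. Hence, for $|p-\frac12|\le\varepsilon$ and for each of the two colours, $G(T)$ has an infinite path of that colour from the root with positive probability.

The following event then has positive probability too. Some fixed level of $T$ contains three vertices, in left-to-right order, whose trees carry respectively a white, a black and a white infinite path from their roots, and all vertices below that level are white. When this event occurs for a subtree $T_v$, a doubly infinite white path encloses an infinite black cluster inside $T_v$. These events are independent for the different vertices $v$ of a given level. On survival, the size of the levels tends to infinity. So the number of infinite black clusters is a.s.\ infinite.
\end{proof}

\appendix

\section{A sharp threshold estimate}\label{s:threshold}

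The next lemma is a variant of the argument of Duminil-Copin, Raoufi and Tassion \cite{DRT}. It relies on the following consequence of the inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} and of Russo's formula. Let $F$ be an increasing event depending on finitely many colours. Suppose that $F$ is determined by a randomized algorithm which, under $P_p$, examines each vertex with probability at most $\delta$. Then
\begin{equation}\label{eq:osss}
P_p(F)(1-P_p(F))\le\delta\,\frac{\mathrm d}{\mathrm dp}P_p(F).
\end{equation}

Let $V$ be a finite set of vertices in a connected graph. Colour all vertices outside $V$ white, and set $\theta_n(p):=\max_{v\in V}P_p(\mathcal A(v,n))$, so that $\theta_0=1$.

\begin{lemma}\label{l:threshold}
For every $p\in(0,\frac12)$ there is $\eta>0$, depending only on $p$, such that if $\theta_{n_0}(\frac12)\le\eta$, then
\[
\theta_n(p)\le\exp\big(-\tfrac18(n/n_0)^{1/8}\big)\qquad\text{for all }n\ge n_0/\eta .
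\]
\end{lemma}

\begin{proof}
To determine $\mathcal A(v,n)$, choose $k$ uniformly in $\{1,\dots,n\}$ and examine the vertices of $V$ at distance $k$ from $v$. Then keep examining the neighbours of the black vertices found, staying in $V\setminus\{v\}$ and within distance $n$ of $v$. A vertex $u$ at distance $l$ from $v$ is examined only if $\mathcal A(u,|l-k|)$ occurs. So \eqref{eq:osss} holds with $\delta=\frac2n\sum_{k<n}\theta_k$.

Let $1/\eta$ be a large integer and $p_0:=\frac12$. Define
\[
\eta_j:=\eta^{2^j},\qquad n_{j+1}:=n_j/\eta_j,\qquad p_{j+1}:=p_j-\sqrt{\eta_j}.
\]
We take $\eta$ so small that $p_j\ge p$ and $\exp(-1/(8\sqrt{\eta_j}))\le\eta_{j+1}$ for all $j$. Suppose that $\theta_{n_j}(p_j)\le\eta_j$, which is true for $j=0$. For $n=n_{j+1}$ and parameters in $[p_{j+1},p_j]$, we have $\delta\le4\eta_j$, and $\mathcal A(v,n)$ has probability at most $\frac12$. By \eqref{eq:osss}, unless this event is empty, the logarithmic derivative of its probability is at least $1/(8\eta_j)$. Hence
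\[
\theta_{n_{j+1}}(p_{j+1})\le\exp\big(-1/(8\sqrt{\eta_j})\big)\le\eta_{j+1},
\]
and by induction this holds for all $j$. If $n_{j+1}\le n<n_{j+2}$, then $n/n_0\le\eta_j^{-4}$, and the lemma follows by monotonicity.
\end{proof}

\end{document}
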